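\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{bm}
\newcommand{\T}{{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rc}{{\rm c}}
\newcommand{\rd}{{\rm d}}

\begin{document}

\title{Individual species chemical potentials in the Mean Spherical Approximation for mixed dipolar solvents at any net charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H{\o}ye and Gillespie completed the Mean Spherical Approximation (MSA) formula for the chemical potential of an individual ion species, for a structureless solvent at charge neutrality. We remove both restrictions. We solve the MSA for any mixture of additive hard spheres with arbitrary diameters, central charges and central dipoles, with any net charge compensated by a uniform background. The free energy is the minimum of an explicit, strictly convex function of a matrix. We prove that exactly one physical solution exists at every temperature and every packing fraction below one. The chemical potentials of all species follow in closed form, with Blum's screening parameter replaced by a symmetric matrix of order $m+1$ when $m$ species are polar. One consequence is that the solvation free energy of an ion in a mixed solvent is a sum of $m$ shifted Born terms.
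\end{abstract}

\maketitle

\section{Introduction}

For charged hard spheres in a dielectric continuum (the primitive model), the Mean Spherical Approximation (MSA) expresses the thermodynamics through one screening parameter $\Gamma$.\cite{blum75,blum77} The classical formulas fix the chemical potential $\mu_i$ of an ion species only up to a multiple of its valence $z_i$. H{\o}ye and Gillespie\cite{hg} found the missing term, $2z_iu^*$, and showed that it markedly improves agreement with simulations.

Their result has two limitations. It holds only infinitesimally close to neutrality, although local applications to double layers involve finite charge imbalance. It also has no molecular solvent, so it cannot describe solvation or the transfer of an ion between solvents.

Several MSA solutions address parts of this problem. Charged spheres in a neutralizing background were treated by Palmer and Weeks\cite{pw} and, for mixtures, by Parrinello and Tosi.\cite{pt} Wertheim\cite{wertheim} solved the dipolar fluid, and his solution was extended to ion-free mixtures with unequal diameters.\cite{cb,prots} Ions of arbitrary size in a dipolar solvent were treated by Blum and Wei,\cite{blum78,bw} by Golovko and Protsykevich, who included a background,\cite{gp} and more recently by Simonin and H{\o}ye.\cite{simonin,sh} To our knowledge, these ion--dipole solutions are for one dipolar species and nonpolar ions. We know of no solution for ions in several solvents of different sizes, and of no proof that the general ion--dipole equations always have a physical solution.

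Here we give both, and we derive the complete chemical potentials. We use three earlier ideas: Baxter's factorization,\cite{baxter} the variational view of the MSA with Onsager's bound as its leading term,\cite{rb} and Blum's use of screening matrices, which he applied to ions and dipoles of equal size.\cite{blum02}

In Sec.~\ref{model} we state the problem and reduce it to a convex minimization. Section~\ref{energies} gives the internal and free energies, and Sec.~\ref{screen} gives the equations for the screening matrix. The main result, Eq.~(\ref{mu}), is derived in Sec.~\ref{chem}. Section~\ref{results} compares it with known limits and applies it to mixed solvents. The appendices construct the correlation functions and verify the MSA equations.

\section{Theory}

\subsection{The MSA for ions and dipoles at any net charge}
\label{model}

There are $n$ species of hard spheres with diameters $\sigma_i>0$ and densities $\rho_i>0$. We put $\sigma_{ij}=(\sigma_i+\sigma_j)/2$ and assume only that
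\begin{equation}
\Delta=1-\frac{\pi}{6}\sum_i\rho_i\sigma_i^3>0 .
\end{equation}
Species $i$ has a central charge $ez_i$, which may be zero. Species $1,\dots,m$ also have a central point dipole $el_i\hat{\mathbf u}$, and $l_i=0$ for $i>m$. Let $\ell=\beta e^2/4\pi\varepsilon\varepsilon_0$, where $\beta=1/k_BT$ and $\varepsilon$ is the dielectric constant of the embedding medium. With $q_i=\ell^{1/2}z_i$ and $d_i=\ell^{1/2}l_i$, the electrostatic pair potential is
\begin{equation}
\beta\psi_{ij}=(q_i+d_i\hat{\mathbf u}\cdot\nabla)(q_j-d_j\hat{\mathbf u}'\cdot\nabla)\frac1r .
\end{equation}
The net charge density $Q=\sum_i\rho_iq_i$ is arbitrary. It is compensated by a uniform background that penetrates the cores, which is equivalent to removing the mean-field energy.

The MSA conditions on the total and direct correlation functions are
\begin{equation}
h_{ij}=-1\quad(r<\sigma_{ij}),\qquad c_{ij}=-\beta\psi_{ij}\quad(r>\sigma_{ij}).
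\label{msa}
\end{equation}
Let $H$, $C$ and $\Psi$ be $h_{ij}$, $c_{ij}$ and $\beta\psi_{ij}$ multiplied by $(\rho_i\rho_j)^{1/2}$. We regard them as operators on functions of species and orientation. With a tilde for the Fourier transform, the Ornstein--Zernike equation is
\begin{equation}
S(\mathbf k)\equiv1+\tilde H(\mathbf k)=[1-\tilde C(\mathbf k)]^{-1}.
\label{oz}
\end{equation}
We call a solution \emph{physical} if $h_{ij}$ is square integrable, $c_{ij}$ is square integrable in the core, and $S(\mathbf k)$ is positive definite for almost all $\mathbf k$.

There is at most one physical solution, by a standard argument (see Ref.~\onlinecite{pastore}). For two solutions, the differences $\delta H$ and $\delta C$ are nonzero in disjoint regions, and $\delta\tilde H=S_1\,\delta\tilde C\,S_2$. Parseval's identity gives, with the Hilbert--Schmidt norm,
\begin{equation}
0=\int\Tr(\delta\tilde C\,\delta\tilde H)\,d\mathbf k=\int\|S_1^{1/2}\,\delta\tilde C\,S_2^{1/2}\|^2d\mathbf k ,
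\end{equation}
so $\delta C=0$. It remains to construct a solution.

We use vectors and matrices of order $n+m$. They have a block c with one entry for each species $i$, and a block d with one entry for each polar species $j$. A semicolon separates the blocks, and $\sigma$ is the diagonal matrix of diameters of the appropriate order. Define
\begin{gather}
\bar q_i=q_i-\frac{\pi}{6}Q\sigma_i^3,\qquad
b_i=-\frac{\pi}{2}Qq_i\sigma_i^2+\frac{\pi^2}{30}Q^2\sigma_i^5,
\label{qb}\\
\beta E_0=\sum_i\rho_i\left(b_i-\frac{\bar q_i^2}{\sigma_i}-\frac{4d_i^2}{\sigma_i^3}\right),\\
\xi=(\sqrt{\rho_i}\,;\,0),\qquad
y=\left(\frac{\sqrt{\rho_i}\,\bar q_i}{\sigma_i}\,;\,\frac{\sqrt{12\rho_j}\,d_j}{\sigma_j^2}\right),\\
D=\diag\left(\frac1{\sigma_i}\,;\,\frac2{\sigma_j}\right)+\frac{\pi}{2\Delta}\sigma\xi\xi^\T\sigma .
\end{gather}
The effective charge $\bar q_i$ and the first term of $b_i$ appear in Appendix A of Ref.~\onlinecite{hg}, where they are used as $Q\to0$. The second term of $b_i$ is the self-energy of the background inside a sphere.

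For a real symmetric matrix $G\ge0$ of order $n+m$, define $W$ and two matrices of order $m$ by
\begin{equation}
W=(G+D)^{-1},\qquad W_{\rd\rd}+2W_\perp=\sigma,\qquad W_\perp=(G_\perp+2\sigma^{-1})^{-1}.
\label{W}
\end{equation}
The condition $G\ge0$ is equivalent to $0<W\le D^{-1}$. It implies $\sigma/4\le W_\perp<\sigma/2$, and hence $G_\perp>0$. The function to be minimized over $G\ge0$ is
\begin{equation}
\Phi=\beta E_0+y^\T Wy+\frac1{3\pi}\Big(\Tr G^3+2\Tr G_\perp^3-3\sum_{j\le m}\sigma_j^{-3}\Big).
\label{Phi}
\end{equation}

Matrix inversion is operator convex, and $\Tr G^3$ is increasing and strictly convex on positive semidefinite matrices. Therefore $\Phi$ is strictly convex in $W$. Also $\Phi\to\infty$ as $\|G\|\to\infty$, so $\Phi$ has exactly one minimizer.

To find it, let $B_\perp=W_\perp^{-1}G_\perp$. Let $B$ be the $(n+m)\times(m+1)$ matrix whose first column is $\sqrt\pi\,y$ and whose other columns are $(0\,;B_\perp)$. From $\delta W=-W\delta G\,W$ and $\delta G_\perp=\frac12W_\perp^{-1}\delta W_{\rd\rd}W_\perp^{-1}$ we get
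\begin{equation}
\pi\,\delta\Phi=\Tr(\mathcal N\,\delta G),\qquad \mathcal N=G^2-WBB^\T W .
\end{equation}
A minimum over the cone $G\ge0$ requires $\mathcal N\ge0$ and $\mathcal NG=0$. Then $\Tr\mathcal N^2=-\Tr(\mathcal NWBB^\T W)\le0$, so $\mathcal N=0$. The gradient thus vanishes even when the minimizer is on the boundary of the cone:
\begin{equation}
G^2=WBB^\T W .
\label{stat}
\end{equation}
By convexity, Eq.~(\ref{stat}) has no other solution with $G\ge0$.

Appendices~\ref{factor}--\ref{verify} construct a physical solution of Eqs.~(\ref{msa}) and (\ref{oz}) from this $G$. Consequently, \emph{the MSA has exactly one physical solution for all charges, dipole moments, diameters and densities with $\Delta>0$.}

\subsection{MSA internal and free energies}
\label{energies}

Appendix~\ref{verify} also shows that the excess internal energy density of this solution is
\begin{equation}
\beta E\equiv\frac12\sum_{i,j}\rho_i\rho_j\int\langle h_{ij}\,\beta\psi_{ij}\rangle\,d\mathbf r=\beta E_0+y^\T Wy ,
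\label{E}
\end{equation}
where the brackets average over orientations.

The minimizer of $\Phi$ is unique and locally bounded, so it depends continuously on the parameters. By the envelope theorem, $\min\Phi$ may be differentiated with respect to a parameter at fixed $G$. Since the gradient vanishes, we may equally hold $W$ fixed.

Now multiply all $q_i$ and $d_i$ by $\tau^{1/2}$. The first two terms of $\Phi$ are multiplied by $\tau$, so $\tau\,d(\min\Phi)/d\tau=\beta E(\tau)$. At $\tau=0$, Eq.~(\ref{stat}) is solved by $G=\diag(0\,;1/\sigma_j)$, for which $G_\perp=\sigma^{-1}$ and $\Phi=0$. The Helmholtz free energy density in excess of the hard-sphere value is therefore
\begin{equation}
\beta A\equiv\int_0^1\beta E(\tau)\frac{d\tau}{\tau}=\min_{G\ge0}\Phi .
\label{A}
\end{equation}
Every trial matrix $G\ge0$ gives an upper bound on the MSA free energy.

\subsection{The screening matrix}
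\label{screen}

By Eq.~(\ref{stat}), $G$ has rank at most $m+1$, which allows a reduction. Put $\Xi=WB$ and $\Gamma=(\Xi^\T\Xi)^{1/2}$. Since $G=(\Xi\Xi^\T)^{1/2}$, the singular value decomposition gives $G\Xi=\Xi\Gamma$ and $\Tr G^3=\Tr\Gamma^3$. The relation $(G+D)\Xi=B$ becomes
\begin{equation}
\Xi\Gamma+D\Xi=B .
\label{syl}
\end{equation}
Write the c rows of $\Xi$ as $\sqrt{\pi\rho_i}\,\mathbf X_i^\T$ and the d rows as $\sqrt{\pi\rho_j}\,\mathbf Y_j^\T$. Let $\mathbf e_0,\dots,\mathbf e_m$ be the standard basis of $\mathbb R^{m+1}$. The rows of Eq.~(\ref{syl}) are
\begin{align}
\mathbf X_i&=(1+\sigma_i\Gamma)^{-1}(\bar q_i\mathbf e_0-\sigma_i^2\bm\eta),
\label{X}\\
\mathbf Y_j&=(2+\sigma_j\Gamma)^{-1}\Big[\frac{\sqrt{12}\,d_j}{\sigma_j}\mathbf e_0+\frac1{\sqrt{\pi\rho_j}}\sum_{k=1}^m(2G_\perp+\sigma G_\perp^2)_{jk}\mathbf e_k\Big],
\end{align}
where $\bm\eta=(\pi/2\Delta)\sum_i\rho_i\sigma_i\mathbf X_i$. Solving this linear relation gives
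\begin{equation}
\bm\eta=\Big[\frac{2\Delta}{\pi}+\sum_i\rho_i\sigma_i^3(1+\sigma_i\Gamma)^{-1}\Big]^{-1}\sum_i\rho_i\sigma_i\bar q_i(1+\sigma_i\Gamma)^{-1}\mathbf e_0 .
\label{eta}
\end{equation}
The middle relation in Eq.~(\ref{W}) is equivalent to $W_{\rd\rd}B_\perp=\sigma G_\perp^2$, because $B_\perp$ is invertible. This and the definition of $\Gamma$ close the system:
\begin{equation}
\Gamma^2=\pi\sum_i\rho_i\mathbf X_i\mathbf X_i^\T+\pi\sum_{j\le m}\rho_j\mathbf Y_j\mathbf Y_j^\T,\qquad
\sigma_j(G_\perp^2)_{jk}=\sqrt{\pi\rho_j}\;\mathbf e_k\cdot\mathbf Y_j ,
\label{Gamma}
\end{equation}
for $1\le j,k\le m$.

Conversely, take symmetric $\Gamma\ge0$ and $G_\perp>0$ that solve Eqs.~(\ref{X})--(\ref{Gamma}). Form $\Xi$ and put $G=(\Xi\Xi^\T)^{1/2}$. Reversing the steps gives Eqs.~(\ref{W}) and (\ref{stat}), so there is exactly one such pair. It contains $(m+1)^2$ unknowns, however many nonpolar ion species are present.

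\subsection{MSA individual species chemical potentials}
\label{chem}

As in Ref.~\onlinecite{hg}, the electrostatic excess chemical potential is $\mu_i=\partial A/\partial\rho_i$. The background follows the change in $Q$, so the mean electrostatic potential remains the zero of potential. Holding $W$ fixed also fixes $G_\perp$, and $G=W^{-1}-D$. With $\partial_i=\partial/\partial\rho_i$, Eq.~(\ref{A}) gives
\begin{equation}
\beta\mu_i=\partial_i(\beta E_0)+2(Wy)^\T\partial_iy-\frac1\pi\Tr(\Xi^\T\,\partial_iD\;\Xi).
\label{dPhi}
\end{equation}
The vector $\sqrt\pi\,Wy$ is the first column of $\Xi$. Define
\begin{equation}
N_i=\frac{\mathbf e_0\cdot\mathbf X_i-\bar q_i}{\sigma_i},\qquad
N_j^{\rd}=\frac{\sqrt{12}\,\sigma_j\,\mathbf e_0\cdot\mathbf Y_j-4d_j}{\sigma_j^3},
\end{equation}
with $N_i^\rd=0$ for $i>m$. At fixed $Q$, the first two terms of Eq.~(\ref{dPhi}) give
\begin{equation}
\beta u_{0i}=\bar q_iN_i+d_iN_i^\rd+b_i ,
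\end{equation}
and Eq.~(\ref{E}) reads $E=\sum_i\rho_iu_{0i}$. These terms also depend on $\rho_i$ through $Q$. Since $\partial_iQ=q_i$, Eq.~(\ref{qb}) shows that this dependence adds $q_i\varphi$, where
\begin{equation}
\varphi=-\frac\pi3\sum_l\rho_l\sigma_l^2\left(\sigma_lN_l+\frac32q_l-\frac\pi5Q\sigma_l^3\right).
\label{phi}
\end{equation}
The sum includes the uncharged species. Finally, differentiating $\xi$ and $\Delta$ in $D$ gives
\begin{equation}
\frac1\pi\Tr(\Xi^\T\,\partial_iD\;\Xi)=\sigma_i\,\bm\eta\cdot\mathbf X_i+\frac13\sigma_i^3|\bm\eta|^2 .
\end{equation}
Collecting the terms and using Eq.~(\ref{X}), we obtain our main result:
\begin{align}
\beta\mu_i={}&-\bar q_i^2\,\mathbf e_0^\T\Gamma(1+\sigma_i\Gamma)^{-1}\mathbf e_0
-\sigma_i\bm\eta^\T\Big[(1+\sigma_i\Gamma)^{-1}(2\bar q_i\mathbf e_0-\sigma_i^2\bm\eta)+\frac{\sigma_i^2}{3}\bm\eta\Big]\nonumber\\
&+d_iN_i^\rd+b_i+q_i\varphi .
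\label{mu}
\end{align}
It holds for every species (ion, solvent or polar ion) and involves no expansion in $Q$. The excess pressure $p=\sum_i\rho_i\mu_i-A$ is
\begin{equation}
\beta p=-\frac1{3\pi}\Big(\Tr\Gamma^3+2\Tr G_\perp^3-3\sum_{j\le m}\sigma_j^{-3}\Big)-\frac2\pi|\bm\eta|^2+Q\varphi .
\end{equation}

\section{Results and discussion}
\label{results}

We first compare with known results. For $m=0$, $\Gamma$ and $\eta$ are scalars. If also $Q=0$, Eq.~(\ref{Gamma}) is Blum's equation and the first line of Eq.~(\ref{mu}) is the classical MSA chemical potential. The term $q_i\varphi$ is then exactly $2z_i\beta u^*$, so we recover the result of H{\o}ye and Gillespie.

For $Q\ne0$ the two formulas differ at first order in $Q$. With $m=0$, the terms of Eq.~(\ref{mu}) that are linear in both $\ell$ and density are
\begin{equation}
-\frac\pi2q_i\sum_j\rho_jq_j(\sigma_i^2+2\sigma_i\sigma_j+\sigma_j^2)=-q_i\sum_j\rho_jq_j\int_{r<\sigma_{ij}}\frac{d\mathbf r}{r}.
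\end{equation}
The right side is what first-order perturbation theory requires. The three terms on the left come from $b_i$, $\eta$ and $\varphi$, and the neutral formula lacks the first.

For a single charged species, let $\phi=1-\Delta$ and $\kappa^2=4\pi\rho q^2$. Equations~(\ref{stat}) and (\ref{E}) give
\begin{equation}
\Gamma\left(\Gamma\sigma+\frac{1+2\phi}{1-\phi}\right)=\frac{\kappa(1-\phi)}2,\qquad
\frac{\beta E}{\rho}=-\frac{q^2}{\sigma}\left[1+\phi-\frac{\phi^2}5-\frac{2\Gamma(1-\phi)}{\kappa}\right],
\end{equation}
which is the Palmer--Weeks solution.\cite{pw}

For an uncharged mixture, Eq.~(\ref{stat}) is solved by a $G$ that has only a dd block. With one species and $G_{\rd\rd}=\lambda/\sigma$, we find $\sigma G_\perp=2/(1+\lambda)$ and
\begin{equation}
12\pi\rho d^2=(\lambda+2)^2\left[\lambda^2-\frac{16}{(1+\lambda)^4}\right],
\label{wert}
\end{equation}
which is Wertheim's equation.\cite{wertheim} For unequal diameters, linearizing Eq.~(\ref{stat}) about zero coupling gives $\frac92(\sigma_j^{-1}+\sigma_k^{-1})^3\delta G_{jk}=\pi y_jy_k$ in the dd block. Hence
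\begin{equation}
\beta A\simeq-\frac{2\pi}{9}\sum_{j,k}\frac{\rho_j\rho_kd_j^2d_k^2}{\sigma_{jk}^3},
\end{equation}
in agreement with second-order perturbation theory at low density.

We next consider nonpolar ions at infinite dilution in a mixture of $m$ uncharged polar solvents. The minimizer is continuous as the ion densities vanish. In the limit, the c rows of $\Xi$ are zero, $\bm\eta=0$ and $\varphi=0$. The matrix $\Gamma$ then has $m$ positive eigenvalues $\gamma_\nu$ and one zero eigenvalue. Let $a_\nu$ be the squared $\mathbf e_0$ component of the unit eigenvector belonging to $\gamma_\nu$. Equation~(\ref{mu}) becomes
\begin{equation}
\beta\mu_i^\infty=-q_i^2\sum_{\nu=1}^m\frac{a_\nu}{\sigma_i+1/\gamma_\nu},\qquad a_\nu\ge0,\qquad\sum_\nu a_\nu=1-\frac1{\varepsilon_s},
\label{born}
\end{equation}
where $\varepsilon_s$ is the MSA dielectric constant of the solvent mixture relative to the embedding medium.

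To obtain the sum rule, note that $\sum_\nu a_\nu$ is the squared projection of $\mathbf e_0$ on the row space of $B$. Keep only the d rows and put $v_j=(\rho_j/3)^{1/2}d_j$. In the notation of the appendices,
\begin{equation}
\sum_\nu a_\nu=\pi y^\T(BB^\T)^{-1}y=4\pi v^\T(ZZ^\T)^{-1}v=4\pi v^\T S_\parallel(0)\,v .
\end{equation}
The last expression is the standard longitudinal fluctuation formula for $1-1/\varepsilon_s$.

For $m=1$, $\gamma_1=\lambda/\sigma_1$ with $\lambda$ from Eq.~(\ref{wert}), and Eq.~(\ref{born}) is the formula of Chan, Mitchell and Ninham.\cite{cmn} In a mixture, the single shift of the Born diameter is replaced by $m$ shifts $1/\gamma_\nu$. These shifts and their weights depend only on the solvent, so one calculation serves for all ions.

These results are exact within the energy route of the MSA, and we have made no new comparison with simulations. The usual limitations of the closure remain. For example, Eq.~(\ref{born}) is quadratic in the charge, so it omits dielectric saturation and charge-induced changes of the local solvent composition. The existence of a homogeneous solution also does not imply stability against phase separation.

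\section{Conclusions}

Equation~(\ref{mu}) extends the individual species chemical potentials of the MSA from the neutral primitive model to all mixtures of additive hard spheres with central charges and dipoles, at any net charge. It covers mixed solvents of unequal sizes and ions that carry dipoles. Its parameters are the unique solution of Eq.~(\ref{Gamma}) with $\Gamma\ge0$ and $G_\perp>0$. They can be found by minimizing the convex function (\ref{Phi}), so no choice among algebraic roots is needed.

\appendix

\section{The factor function}
\label{factor}

In this appendix $G\ge0$ is arbitrary. Deleting the c block and replacing $G$ by $G_\perp$ gives a transverse version of each definition and identity, which we mark by $\perp$. Let $R=\sigma/2$ and
\begin{gather}
\Pi=\diag(1\,;-1),\qquad f=\diag(1\,;R_j),\qquad w=\diag(1/\sigma_i\,;6/\sigma_j^2),\nonumber\\
U=2\pi\xi\xi^\T,\qquad M=(1-\tfrac23R^3U)^{-1}=1+\tfrac2{3\Delta}R^3U,\\
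\Lambda=\diag(0\,;1/\sigma_j)-RUR/\Delta,\qquad\Theta=2(G-\Lambda).\nonumber
\end{gather}
Then $UM=M^\T U=U/\Delta$ and $D+\Lambda=fw$. Define also
\begin{gather}
L=w^{-1}W^{-1}=f+\tfrac12w^{-1}\Theta,\qquad Z=2MLG,\qquad\Omega=\Theta G-UR/\Delta,\nonumber\\
K'=wWw-wf^{-1},\label{K}\\
K=(M^{-1})^\T K'M^{-1}-\tfrac12(R^2U+UR^2)+\tfrac4{15}UR^5U .\nonumber
\end{gather}
The matrices $\Theta$ and $K$ are symmetric, and
\begin{equation}
K'L=-\tfrac12f^{-1}\Theta .
\label{KL}
\end{equation}

Define a matrix polynomial and a distribution by
\begin{gather}
t(x)=\begin{cases}\Omega-xUL/\Delta-\frac12(x^2-R^2)UZ&\text{(c rows)},\\
-\sigma^{-1}\Theta-xR^{-1}\Omega&\text{(d rows)},\end{cases}
\label{t}\\
P(x)=\delta'(x+R)+\delta(x+R)\,\Theta+\theta(R-|x|)\,t(x),
\end{gather}
where $\theta$ is the step function. Whenever $\pm R$ is an argument or a limit of integration, row $a$ is taken at $\pm R_a$. Up to shifts, $P$ is the derivative of Baxter's factor function.

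In the c rows, $L=1+R\Theta$ and $\Theta+2R\Omega=M^{-1}Z$. In the d rows, $L=R+\frac13R^2\Theta$ and $1+R\Theta=2RG$. With these relations the moments $P_l=\int x^lP\,dx$ are
\begin{equation}
\begin{array}{l|ccc}
&P_0&P_1&P_2\\\hline
\text{c rows}\ &\ Z\ &\ -ML\ &\ 2R+R^2Z-\frac43R^3\Omega-\frac8{15}R^5UZ\\
\text{d rows}&0&-Z&2L
\end{array}
\label{mom}
\end{equation}

We claim that, for all $x$,
\begin{equation}
t(x)=-\int J(x-x')P(x')\,dx',\qquad
J(x)=\begin{pmatrix}K_{\rc\rc}+\frac12U_{\rc\rc}x^2&K_{\rc\rd}\,x\\-K_{\rd\rc}\,x&-\frac12K_{\rd\rd}\,x^2\end{pmatrix}.
\label{conv}
\end{equation}
By Eq.~(\ref{mom}), the d rows of the integral are $-xKZ-KML$. By Eq.~(\ref{KL}) they equal $xR^{-1}\Omega+\sigma^{-1}\Theta$, as required. The c rows are
\begin{equation}
\tfrac12x^2UZ+xUL/\Delta+KZ+\tfrac12UP_2 .
\end{equation}
In these rows, Eqs.~(\ref{K}) and (\ref{KL}) give
\begin{equation}
KZ=-(1-\tfrac23UR^3)\Omega-UR-\tfrac12(R^2U+UR^2)Z+\tfrac4{15}UR^5UZ .
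\end{equation}
Thus $KZ+\frac12UP_2=-\Omega-\frac12R^2UZ$, which proves Eq.~(\ref{conv}).

The end values of Eq.~(\ref{t}) are
\begin{align}
t(-R)&=\tfrac12\Theta^2+\Theta\Lambda-\Lambda\Theta+(RU-UR)/\Delta,\nonumber\\
\Pi\,t(R)&=2(G^2-\Lambda^2)-(RU+UR)/\Delta .
\end{align}
Hence $t(-R)+t(-R)^\T=\Theta^2$, and $\Pi t(R)$ is symmetric.

For a polynomial, write $\hat t(x)=\sum_{l\ge0}t^{(l)}(x)s^{-l-1}$, so that $\partial_x\hat t=s\hat t-t$. For a function of $s$, write $F^\dagger(s)=F(-s)^\T$. The factor function $F$ is defined by
\begin{gather}
sF(s)=\int e^{-sx}P(x)\,dx=e^{sR}\mathcal A-e^{-sR}\mathcal B,\label{F}\\
\mathcal A=s+\Theta+\hat t(-R),\qquad\mathcal B=\hat t(R).\nonumber
\end{gather}
We need two identities:
\begin{equation}
\mathcal A^\dagger\mathcal A-\mathcal B^\dagger\mathcal B=-s^2,\qquad \mathcal A^\T\Pi\mathcal B=\mathcal B^\T\Pi\mathcal A .
\label{ids}
\end{equation}

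For the first, integrate $\partial_x(\hat t^\dagger\hat t)=-t^\T\hat t-\hat t^\dagger t$ row by row from $-R$ to $R$. This gives
\begin{equation}
\mathcal A^\dagger\mathcal A-\mathcal B^\dagger\mathcal B+s^2=\Theta^2-t(-R)-t(-R)^\T+I+I^\dagger ,
\end{equation}
where, by Eq.~(\ref{conv}),
\begin{equation}
I=\int P^\T\hat t\,dx=-\iint P(x)^\T\hat J(x-x')P(x')\,dx\,dx' .
\end{equation}
Since $J(x)^\T=J(-x)$, we have $\hat J^\dagger(x)=-\hat J(-x)$. Thus $I^\dagger=-I$, and the first identity follows.

For the second, integrate the derivative of $\hat t(-x)^\T\Pi\hat t(x)$ in the same way. It follows that $\mathcal A^\T\Pi\mathcal B$ has the same antisymmetric part as
\begin{equation}
\Pi t(R)+\int P(x)^\T\Pi\hat t(-x)\,dx=\Pi t(R)-\iint P(x)^\T\Pi\hat J(-x-x')P(x')\,dx\,dx' .
\end{equation}
This matrix is symmetric, because $\Pi t(R)$ and $\Pi J(x)$ are.

Finally, let $\mathcal H=e^{-sR}\mathcal B\,(sF)^{-1}$. The first identity says that $(sF)^\dagger(1+\mathcal H+\mathcal H^\dagger)(sF)=-s^2$. The second shows that $F^\T\Pi\mathcal HF$ is symmetric, so $\mathcal H^\T=\Pi\mathcal H\Pi$. Therefore
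\begin{equation}
S_\parallel(s)\equiv(FF^\dagger)^{-1}=1+\mathcal H+\mathcal H^\dagger,\qquad S_\parallel(-s)=\Pi S_\parallel(s)\Pi .
\label{S}
\end{equation}
The transverse version $S_\perp(s)$ is even in $s$.

\section{Invertibility of the factor function}
\label{zeros}

We show that, at the minimizer, $F^{-1}$ and $F_\perp^{-1}$ are analytic for $\operatorname{Re}s\ge0$.

For $s=ik\ne0$, Eq.~(\ref{ids}) gives $|\mathcal Ax|^2=|\mathcal Bx|^2+k^2|x|^2$ for every vector $x$. By Eq.~(\ref{F}), $F(ik)$ is invertible. By Eq.~(\ref{mom}), $\mathcal Z(s)=\diag(s\,;1)F(s)$ is entire and $\mathcal Z(0)=Z$.

Suppose first that $G>0$. Then $Z$ is invertible, so $\det\mathcal Z$ has no zero on the imaginary axis. Also $e^{-sR}F\to1$ as $|s|\to\infty$ in the right half-plane, locally uniformly in the parameters. By the argument principle, the number of zeros in that half-plane is unchanged when we deform $G$ through positive definite matrices and scale $\xi$ to zero.

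At $\xi=0$ and $G=\diag(g\,;1/\sigma_j)$,
\begin{equation}
e^{-sR}\mathcal Z=\diag\Big(s+2g+2g^2\frac{1-e^{-s\sigma_i}}{s}\,;\,1\Big).
\end{equation}
If $0<g\sigma_i<1$ for all $i$, every diagonal entry has positive real part for $\operatorname{Re}s\ge0$. The number of zeros is thus zero for all $G>0$. The same argument settles $F_\perp$, since $G_\perp>0$. For singular $G\ge0$, Hurwitz's theorem excludes zeros with $\operatorname{Re}s>0$, and only $s=0$ remains.

Here we use Eq.~(\ref{stat}). Let $v=(\sqrt{\rho_i}\,q_i\,;\sqrt{\rho_j/3}\,d_j)$, so that $y=wM^{-1}v$. Since $Z=2Mw^{-1}W^{-1}G$, Eq.~(\ref{stat}) is equivalent to
\begin{equation}
ZZ^\T=4\pi vv^\T+\begin{pmatrix}0&0\\0&Z_\perp Z_\perp^\T\end{pmatrix}.
\label{ZZ}
\end{equation}
In particular, the range of $P_0$ is spanned by $(v_\rc\,;0)$.

Let $\mathcal P$ be the orthogonal projector on the kernel of $P_0$. The matrix $F(s)[\mathcal P+s(1-\mathcal P)]$ is analytic at $s=0$, with value $P_0-P_1\mathcal P$. It suffices to show that this value is invertible.

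Suppose that it annihilates a real vector $x'$, and put $x=\mathcal Px'$. Then $P_0x=0$ and $P_1x=P_0x'$. By Eq.~(\ref{mom}), $Zx=0$ and $(MLx)_\rc$ is a multiple of $v_\rc$. Equivalently, $Gx=0$ and $(W^{-1}x)_\rc$ is a multiple of $y_\rc$. By Eq.~(\ref{stat}), $Gx=0$ implies $B^\T Wx=0$, that is, $(Wx)_\rd=0$ and $y^\T Wx=0$. Hence
\begin{equation}
|x|^2=(Wx)^\T(W^{-1}x)=0 .
\end{equation}
It follows that $P_0x'=0$, and so $x'=\mathcal Px'=0$. This proves the claim.

\section{The boundary conditions and the energy}
\label{verify}

Use the orthonormal orientation functions $1$ for every species and $\sqrt3\,\hat{\mathbf u}$ for every polar species. For $\mathbf k=k\hat{\mathbf k}$, call the functions $1$ and $\sqrt3\,\hat{\mathbf u}\cdot\hat{\mathbf k}$ longitudinal. With the transform $\int e^{-i\mathbf k\cdot\mathbf r}(\cdots)\,d\mathbf r$, the potential has only a longitudinal block,
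\begin{equation}
\tilde\Psi_\parallel=\frac{4\pi}{k^2}\,\omega\omega^\dagger,\qquad\omega=(v_\rc\,;s\,v_\rd),\qquad s=ik .
\end{equation}

Define $S(\mathbf k)$ to be $S_\parallel(ik)$ on the longitudinal functions, $S_\perp(ik)$ on each of the two transverse dipole components, and the identity on all other orientation functions. By Eq.~(\ref{S}), this definition is unchanged under $(k,\hat{\mathbf k})\to(-k,-\hat{\mathbf k})$. Define $H$ and $C$ by Eq.~(\ref{oz}).

The matrix $S$ is positive definite for $k\neq0$, and it is bounded by Appendix~\ref{zeros}. At large $k$, $\mathcal H$, $\tilde H$ and $\tilde C$ are $O(k^{-2})$. At small $k$, $\tilde C=O(k^{-2})$. Thus $H$ is square integrable and $C$ is locally square integrable. It remains to check Eq.~(\ref{msa}).

\emph{Outside the cores.} By Eq.~(\ref{S}), $\mathcal Z\mathcal Z^\dagger$ is even in $s$, so it equals $ZZ^\T+O(s^2)$. Moreover,
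\begin{equation}
\tilde C_\parallel+\tilde\Psi_\parallel=1-\diag(s^{-1};1)\,(\mathcal Z\mathcal Z^\dagger-4\pi vv^\T)\diag(-s^{-1};1).
\end{equation}
By Eq.~(\ref{ZZ}) this is entire in $s$. Its diagonal blocks are even and its off-diagonal blocks are odd. Its dd block at $s=0$ is $1-Z_\perp Z_\perp^\T=\tilde C_\perp(0)$.

In Cartesian components, the entries of $\tilde C+\tilde\Psi$ therefore have the forms $f_1$, $\mathbf kf_2$ and $f_3\mathbf 1+\mathbf k\mathbf kf_4$, where each $f_l$ is an entire function of $\mathbf k\cdot\mathbf k$. For complex $\mathbf k$ we have $|\operatorname{Im}\sqrt{\mathbf k\cdot\mathbf k}|\le|\operatorname{Im}\mathbf k|$. By Eq.~(\ref{F}), the entries for species $i,j$ are then bounded by a polynomial times $\exp(\sigma_{ij}|\operatorname{Im}\mathbf k|)$. By the Paley--Wiener--Schwartz theorem, such an entire function is the transform of a distribution supported in $r\le\sigma_{ij}$. This is the second condition in Eq.~(\ref{msa}).

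\emph{Inside the cores.} For any polynomial, $e^{-sx}\hat t(x)-\hat t(0)=-\int_0^xe^{-sx'}t(x')\,dx'$ is entire in $s$. Apply this to $t$ and to $J$, and use Eq.~(\ref{conv}). Modulo entire functions,
\begin{equation}
\mathcal H\,sF=e^{-sR}\hat t(R)\equiv\hat t(0)=-\int\hat J(-x)P(x)\,dx\equiv-\hat J(0)\,sF .
\end{equation}
Since $F^{-1}$ is analytic at $s=0$, $\mathcal H+\hat J(0)$ has at most a simple pole there. Call its residue $-J_*$. Because $[\mathcal H+\hat J(0)]\,sF$ is entire, $J_*P_0=0$, and hence $J_*(v_\rc\,;0)=0$.

The function $\mathcal H_+=\mathcal H+\hat J(0)+J_*/s$ is analytic for $\operatorname{Re}s\ge0$ and is $O(1/s)$ at infinity. We have $\hat J^\dagger(0)=-\hat J(0)$, and $S_\parallel$ is regular at $s=0$. It follows that $J_*$ is symmetric and that $S_\parallel-1=\mathcal H_++\mathcal H_+^\dagger$.

Let $j_\parallel(x)$ be the one-dimensional inverse Fourier transform of $S_\parallel-1$. For $x>0$ it is the inverse Laplace transform of $\mathcal H_+$, and $j_\parallel(-x)=j_\parallel(x)^\T$. In the right half-plane, $\mathcal H_{ab}=e^{-s\sigma_{ab}}O(s^{-2})$, so $\mathcal H_{ab}$ contributes nothing for $x<\sigma_{ab}$. Entry by entry,
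\begin{equation}
j_\parallel(x)=J(x)+J_*\qquad(|x|<\sigma_{ab}).
\label{core}
\end{equation}
In the same way, $j_\perp''=-K_\perp$ in the core.

Fourier inversion in polar coordinates gives $H(\mathbf r)=-\langle j''_{\hat{\mathbf k}}(\hat{\mathbf k}\cdot\mathbf r)\rangle_{\hat{\mathbf k}}/2\pi$. Here $j_{\hat{\mathbf k}}$ is assembled from $j_\parallel$ and $j_\perp$ for the axis $\hat{\mathbf k}$, and the average is over directions. For $r<\sigma_{ab}$ only the core values enter, so
\begin{equation}
H_{\rc\rc}=-\frac{U_{\rc\rc}}{2\pi},\qquad H_{\rc\rd}=0,\qquad H_{\rd\rd}=\frac{K_{\rd\rd}+2K_\perp}{6\pi}\,\mathbf 1 .
\end{equation}
By Eqs.~(\ref{W}) and (\ref{K}), $K_{\rd\rd}+2K_\perp=36\sigma^{-3}-36\sigma^{-3}=0$. Hence $h_{ij}=-1$ in the core for all orientations, and the solution is physical.

\emph{The energy.} Convolve $\Psi$ with a smooth radial function of unit mass supported in a small ball. Since $\Psi$ is harmonic away from the origin, it is unchanged outside that ball. Inside it only $H_{\rc\rc}$ is nonzero, so the change in the energy integral vanishes as the ball shrinks. Parseval's identity now applies. Indeed, $H_{\rc\rc}$ decays exponentially because $S_\parallel$ is analytic in a strip, and the other blocks of the smoothed $\Psi$ are square integrable.

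The smoothing acts as a cutoff at large $k$ in the resulting integral, and removing it gives
\begin{align}
\beta E&=\frac1{2\pi}\int_{-\infty}^\infty\omega^\dagger(S_\parallel-1)\,\omega\,dk\nonumber\\
&=\big[v_\rc^\T j_{\rc\rc}v_\rc+v_\rc^\T j'_{\rc\rd}v_\rd-v_\rd^\T j'_{\rd\rc}v_\rc-v_\rd^\T j''_{\rd\rd}v_\rd\big]_{x=0}=v^\T Kv .
\end{align}
Here $j=j_\parallel$, and we used Eq.~(\ref{core}) and $J_*(v_\rc\,;0)=0$. Inserting Eq.~(\ref{K}), with $\xi^\T v=Q$ and $wM^{-1}v=y$, gives $v^\T Kv=\beta E_0+y^\T Wy$. This is Eq.~(\ref{E}).

\begin{thebibliography}{99}
\bibitem{blum75} L. Blum, Mol. Phys. \textbf{30}, 1529 (1975).
\bibitem{blum77} L. Blum and J. S. H{\o}ye, J. Phys. Chem. \textbf{81}, 1311 (1977).
\bibitem{hg} J. S. H{\o}ye and D. Gillespie, ``Individual ion species chemical potentials in the Mean Spherical Approximation,'' arXiv:2205.14262 (2022).
\bibitem{pw} R. G. Palmer and J. D. Weeks, J. Chem. Phys. \textbf{58}, 4171 (1973).
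\bibitem{pt} M. Parrinello and M. P. Tosi, Chem. Phys. Lett. \textbf{64}, 579 (1979).
\bibitem{wertheim} M. S. Wertheim, J. Chem. Phys. \textbf{55}, 4291 (1971).
\bibitem{cb} P. T. Cummings and L. Blum, J. Chem. Phys. \textbf{85}, 6658 (1986).
\bibitem{prots} I. A. Protsykevich, Condens. Matter Phys. \textbf{6}, 629 (2003).
\bibitem{blum78} L. Blum, J. Stat. Phys. \textbf{18}, 451 (1978).
\bibitem{bw} L. Blum and D. Q. Wei, J. Chem. Phys. \textbf{87}, 555 (1987).
\bibitem{gp} M. F. Golovko and I. A. Protsykevich, J. Stat. Phys. \textbf{54}, 707 (1989); Z. Naturforsch. A \textbf{46}, 19 (1991).
\bibitem{simonin} J.-P. Simonin, AIP Adv. \textbf{10}, 095213 (2020).
\bibitem{sh} J.-P. Simonin and J. S. H{\o}ye, J. Chem. Phys. \textbf{155}, 114502 (2021).
\bibitem{baxter} R. J. Baxter, J. Chem. Phys. \textbf{52}, 4559 (1970).
\bibitem{rb} Y. Rosenfeld and L. Blum, J. Chem. Phys. \textbf{85}, 1556 (1986).
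\bibitem{blum02} L. Blum, ``Scaling for mixtures of hard ions and dipoles in the mean spherical approximation,'' arXiv:cond-mat/0111086 (2001).
\bibitem{pastore} G. Pastore, Mol. Phys. \textbf{63}, 731 (1988).
\bibitem{cmn} D. Y. C. Chan, D. J. Mitchell, and B. W. Ninham, J. Chem. Phys. \textbf{70}, 2946 (1979).
\end{thebibliography}

\end{document}
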